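# The Lévy bandit theorem from Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Solan solved the continuous-time bandit problem whose risky arm is one of two Lévy processes. They showed that the unique optimal strategy is a cut-off rule, and they computed the cut-off and the value. We give a short, self-contained proof. Every strategy earns an average of the payoffs of stopping rules. Hölder's inequality then reduces the problem to maximizing $bz^{\alpha}-az^{1+\alpha}$ over $z\in[0,1]$, and its equality case gives uniqueness. We also correct a misprint in the equation for $\alpha$.

## 1. Introduction

### Previous results

A decision maker divides time between a safe arm and a risky arm of unknown type, High or Low. Explicit solutions were given by Bolton and Harris [3] for Brownian payoffs, and by Keller, Rady and Cripps [14] and Keller and Rady [13] for Poisson payoffs. Cohen and Solan unified these results for Lévy processes whose jumps are never bad news. They treated finite Lévy measures in [4] and the general case in [5, Theorem 6.1]. Our references to [5] follow its arXiv version.

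The proof in [5] is the only one of the general theorem that I know. It proceeds as follows:

1. Derive a stochastic differential equation for the posterior and compute its generator.
2. Restrict to Markov controls and recast the problem as one of combined control and stopping.
3. Prove a verification theorem for the Hamilton–Jacobi–Bellman (HJB) equation. The value is not $C^2$, so this needs a smoothing argument and an occupation-time lemma.
4. Check an integro-differential inequality for a guessed solution on each side of the cut-off.

Later work, such as [11], builds on that solution.

Another route can be assembled from general theory. The optimality of stopping rules follows from continuous-time index theory (El Karoui and Karatzas [6]; see Kaspi and Mandelbaum [12] for Lévy processes). Fryer and Harms [7] obtain it by discretization and an interchange argument. After a change of measure, the remaining stopping problem is a perpetual call on a process without upward jumps. Such problems were solved by Gerber and Shiu [8] and Mordecki [15]. See also the martingale method of Beibel and Lerche [2] and its extension by Baurdoux [1].

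### What is new

The contribution is the proof, which rests on two facts.

- **An exact identity replaces the control theory.** The payoff of any strategy is an average of payoffs of stopping times (Lemma 1). The admissibility condition on the strategy says precisely that these times are stopping times.
- **One inequality solves the stopping problem.** Write $E_1$ and $E_0$ for expectation under the High and Low types. Every stopping time satisfies
$$E_0e^{-r\tau}\le \big(E_1e^{-r\tau}\big)^{\alpha/(1+\alpha)},$$
with equality exactly for first-passage times of the likelihood ratio (Lemma 3). This treats all priors at once and yields the cut-off, the value and uniqueness.

The proof uses no Itô formula, generator, HJB equation, index theorem, fluctuation theory or theorem on optimal stopping, and nothing has to be guessed. Beyond elementary integration, its tools are the Lévy–Itô decomposition and optional sampling at bounded stopping times. Even the classical likelihood ratio formula is verified directly. Infinite Lévy measures, fully revealing jumps and non-Markov strategies need no separate treatment.

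The ingredients have precedents. Averaging over stopping times is familiar from randomized stopping [10]. Guo [9] describes an experimentation policy by its discounted use of the risky arm in each of the two states. The first-passage computation with a power martingale is the one used in [1, 2, 8].

## 2. The model and the theorem

The type $\theta$ is $1$ (High) with probability $p\in[0,1]$ and $0$ (Low) otherwise. Given $\theta$, the cumulative payoff $X$ of the risky arm is a Lévy process with law $P_\theta$ on path space, where
$$
E_\theta e^{i\xi X_u}=\exp u\Big\{i\xi\mu_\theta-\tfrac12\sigma^2\xi^2+\int(e^{i\xi h}-1-i\xi h)\,\nu_\theta(dh)\Big\}.
$$
The safe arm pays at rate $\varrho$, and the discount rate is $r>0$. With the common volatility $\sigma$, Assumptions A1–A6 of [5] read
$$
\int h^2\,d\nu_1<\infty,\qquad \mu_0<\varrho<\mu_1,\qquad \nu_0=g\,\nu_1\ \text{ with }0\le g\le1,\qquad \lambda:=\int(1-g)\,d\nu_1<\infty .
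$$
By Cauchy–Schwarz, $h(1-g)$ is $\nu_1$-integrable. Put
$$
\delta=\mu_0-\mu_1+\int h(1-g)\,d\nu_1,\qquad \gamma=\delta/\sigma .
$$
We allow $\sigma=0$ when $\delta=0$, and then set $\gamma=0$. This covers the Poisson examples of [5]. The case $\sigma=0\neq\delta$ lies outside that model (Remark 2).

Let $(\mathcal F_u)$ be the right-continuous filtration of $X$, augmented by the sets that are null under both $P_0$ and $P_1$. Unqualified, "a.s." refers to both laws.

A *strategy* is a process $K$ such that

- $K(0)=0$, and both $K(t)$ and $S(t):=t-K(t)$ are nondecreasing;
- $\{K(t)\le u\}\in\mathcal F_u$ for all $t,u\ge0$.

Here $K(t)$ and $S(t)$ are the times given to the risky and safe arms up to time $t$. Both are $1$-Lipschitz. With $Y_t=X_{K(t)}+\varrho S(t)$, the payoff is
$$
V_K(p)=p\,E_1\int_0^\infty re^{-rt}\,dY_t+(1-p)\,E_0\int_0^\infty re^{-rt}\,dY_t .
$$
Let $\pi_u$ be the right-continuous version of the posterior probability of High given $\mathcal F_u$. Under $K$, the belief at time $t$ is $p_t=\pi_{K(t)}$.

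For $q\ge0$ define
$$
\psi(q)=\tfrac12\gamma^2q(1+q)+\lambda q+\int(g^q-1)\,d\nu_0. \tag{1}
$$

**Theorem (Cohen and Solan).** *The equation $\psi(\alpha)=r$ has a unique solution $\alpha>0$. Put*
$$
p^*=\frac{\alpha(\varrho-\mu_0)}{(1+\alpha)(\mu_1-\varrho)+\alpha(\varrho-\mu_0)},\qquad \tau^*=\inf\{u\ge0:\pi_u\le p^*\}.
$$
*Then $K^*(t)=t\wedge\tau^*$ is the unique optimal strategy, up to indistinguishability. It is the cut-off strategy: its right derivative is $1$ when $p_t>p^*$ and $0$ when $p_t\le p^*$. Its payoff is $\varrho$ if $p\le p^*$. If $p>p^*$, its payoff is*
$$
p\mu_1+(1-p)\mu_0+C(1-p)\Big(\frac{1-p}{p}\Big)^{\alpha},\qquad 
C=\frac{\varrho-\mu_0-p^*(\mu_1-\mu_0)}{(1-p^*)\big(\frac{1-p^*}{p^*}\big)^{\alpha}} .
$$

Equation (6.1) of [5] prints $(\mu_1-\mu_0)^2/\sigma^2$ where (1) has $\gamma^2$. Remark 1 shows that this is a misprint and that the correction is necessary.

## 3. Proof

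We use the conventions $\inf\emptyset=\infty$ and $e^{-\infty}=0$.

### 3.1. Every strategy is an average of stopping rules

Put
$$
m=p\mu_1+(1-p)\mu_0,\qquad a=p(\mu_1-\varrho),\qquad b=(1-p)(\varrho-\mu_0).
$$
For a stopping time $\tau$ with values in $[0,\infty]$, let
$$
G(\tau)=b\,E_0e^{-r\tau}-a\,E_1e^{-r\tau}.
$$
Given a strategy and $s>0$, let
$$
\tau_s=\inf\{t:S(t)\ge s\}-s .
$$
This is the time spent on the risky arm before the safe arm has been used for $s$ units of time.

**Lemma 1.** *Each $\tau_s$ is a stopping time, and*
$$
V_K(p)=m+\int_0^\infty re^{-rs}\,G(\tau_s)\,ds .
$$

*Proof.* Since $S$ is continuous and nondecreasing, $s+\tau_s\le t$ if and only if $S(t)\ge s$. Hence $\{\tau_s\le u\}=\{K(s+u)\le u\}\in\mathcal F_u$, the family $(\tau_s)$ is jointly measurable, and
$$
S(t)=\int_0^\infty \mathbf 1\{s+\tau_s\le t\}\,ds. \tag{2}
$$
Apply optional sampling to the $P_\theta$-martingale $X_u-\mu_\theta u$ at the stopping time $K(t)\le t$. This gives $E_\theta|Y_t|=O(1+t)$ and
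$$
E_\theta Y_t=\mu_\theta t+(\varrho-\mu_\theta)E_\theta S(t).
$$
Now integrate by parts. The boundary term $re^{-rt}Y_t$ tends to $0$ in $L^1$, so (2) and Fubini's theorem give
$$
E_\theta\int_0^\infty re^{-rt}\,dY_t=\int_0^\infty r^2e^{-rt}E_\theta Y_t\,dt
=\mu_\theta+(\varrho-\mu_\theta)\int_0^\infty re^{-rs}E_\theta e^{-r\tau_s}\,ds .
$$
Average over $\theta$. ∎

### 3.2. The exponent and the likelihood ratio

Rewrite (1) as
$$
\psi(q)=\tfrac12\gamma^2q(1+q)+\int\big[g^{1+q}-1+(1+q)(1-g)\big]\,d\nu_1. \tag{3}
$$
The integrand is continuous and convex in $q$. By Bernoulli's inequality it lies in $[0,q(1-g)]$, and it is positive when $q>0$ and $g<1$. So $\psi$ is finite, continuous and convex, with $\psi(0)=0$. It is positive on $(0,\infty)$, because $\gamma=\lambda=0$ would force $\mu_0=\mu_1$. Hence $\psi$ increases strictly from $0$ to $\infty$, and $\alpha$ exists and is unique.

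Under $P_1$, the Lévy–Itô decomposition reads $X_u=\mu_1u+\sigma W_u+J_u$. The jumps of $X$ form a Poisson random measure with intensity $du\,\nu_1(dh)$. The term $J_u$ is the $L^2$ limit, as $\varepsilon\downarrow0$, of the compensated sum of the jumps of size $|h|>\varepsilon$ up to time $u$. The process $W$ is a standard Brownian motion independent of the jumps, and is omitted if $\sigma=0$. Define the adapted process
$$
L_u=e^{\gamma W_u-\gamma^2u/2+\lambda u}\prod_{v\le u}g(\Delta X_v),
$$
where the product runs over jump times and may vanish.

**Lemma 2.**

1. *Almost surely, $L_0=1$ and $L$ is càdlàg with no upward jumps.*
2. *The process $M_u=e^{-ru}L_u^{1+\alpha}$ is a $P_1$-martingale.*
3. *For every stopping time $\tau$ and every $\mathcal F_\tau$-measurable $Z\ge0$,*
$$
E_0[Z;\tau<\infty]=E_1[ZL_\tau;\tau<\infty]. \tag{4}
$$

*Proof.* Under $P_1$, the sum $\sum_{v\le u}(1-g(\Delta X_v))$ has mean $\lambda u$ and is therefore finite. So the product in $L$ is nonincreasing and right-continuous. This proves part 1 under $P_1$.

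For measurable $w$ with $0\le w\le1$ and $\int(1-w)\,d\nu_1<\infty$, we have
$$
E_1\Big[e^{i\xi J_u}\prod_{v\le u}w(\Delta X_v)\Big]=\exp\Big\{u\int\big(w(h)e^{i\xi h}-1-i\xi h\big)\,\nu_1(dh)\Big\}. \tag{5}
$$
Indeed, if only jumps with $|h|>\varepsilon$ are kept, this follows by conditioning on their Poisson number. Dominated convergence on both sides then lets $\varepsilon\downarrow0$.

Taking $w=g^{1+q}$ and $\xi=0$ in (5), and using (3), gives $E_1L_u^{1+q}=e^{u\psi(q)}$. Moreover $L_{u+v}=L_uL'_v$, where $L'$ is the same functional of the increments of $X$ after time $u$. These increments are independent of $\mathcal F_u$. The choices $q=0$ and $q=\alpha$ thus show that $L$ and $M$ are $P_1$-martingales.

Taking $w=g$ in (5) gives
$$
E_1[L_ue^{i\xi X_u}]=\exp u\Big\{i\xi(\mu_1+\sigma\gamma)-\tfrac12\sigma^2\xi^2+\lambda+\int(ge^{i\xi h}-1-i\xi h)\,d\nu_1\Big\}=E_0e^{i\xi X_u}.
$$
The last equality uses $\sigma\gamma=\delta$ and
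$$
ge^{i\xi h}-1-i\xi h=g\,(e^{i\xi h}-1-i\xi h)-(1-g)(1+i\xi h).
$$
Since $L$ factorizes over disjoint time intervals, the increments of $X$ on $[0,n]$ have the same joint law under $L_nP_1$ as under $P_0$. As $n$ is arbitrary and $L$ is a martingale, $dP_0=L_u\,dP_1$ on $\mathcal F_u$. In particular, part 1 also holds under $P_0$.

Finally, optional sampling gives
$$
E_0[Z;\tau\le n]=E_1[ZL_n;\tau\le n]=E_1[ZL_\tau;\tau\le n].
$$
Letting $n\to\infty$ proves (4). ∎

We record two consequences. First, Bayes' rule gives
$$
\pi_u=\frac{p}{p+(1-p)L_u}\qquad(\text{with }\pi\equiv0\text{ if }p=0). \tag{6}
$$
Second, stopping times $\tau,\tau'$ that agree $P_1$-a.s. also agree $P_0$-a.s., because $\{\tau\wedge n\ne\tau'\wedge n\}\in\mathcal F_n$.

### 3.3. The inequality

For $z\in[0,1]$ let $H_z=\inf\{u\ge0:zL_u\ge1\}$.

**Lemma 3.** *For every $z\in[0,1]$,*
$$
E_1e^{-rH_z}=z^{1+\alpha},\qquad E_0e^{-rH_z}=z^{\alpha}. \tag{7}
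$$
*If a stopping time $\tau$ satisfies $E_1e^{-r\tau}=z^{1+\alpha}$, then $E_0e^{-r\tau}\le z^\alpha$, with equality only if $\tau=H_z$ a.s.*

*Proof.* If $z=0$, then $\tau=H_0=\infty$ a.s. So let $z>0$.

Since $L$ starts at $1$ and has no upward jumps, $L\le1/z$ up to time $H_z$, and $L_{H_z}=1/z$ when $H_z<\infty$. Hence the martingale $M_{u\wedge H_z}$ is bounded, has mean $1$, and converges to $z^{-1-\alpha}e^{-rH_z}$. This proves the first identity in (7). The second follows from (4).

For the given $\tau$, optional sampling and Fatou's lemma give $E_1[M_\tau;\tau<\infty]\le1$. Let $Q$ be the measure $e^{-r\tau}P_1$ on $\{\tau<\infty\}$. Its total mass is $z^{1+\alpha}$, and we have just shown that $\int L_\tau^{1+\alpha}\,dQ\le1$. By (4) and Hölder's inequality,
$$
E_0e^{-r\tau}=\int L_\tau\,dQ\le\Big(\int L_\tau^{1+\alpha}\,dQ\Big)^{\frac1{1+\alpha}}\big(z^{1+\alpha}\big)^{\frac{\alpha}{1+\alpha}}\le z^\alpha .
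$$
If equality holds, then $L_\tau$ is $Q$-a.e. constant, and the constant is $z^\alpha/z^{1+\alpha}=1/z$. Thus $\tau\ge H_z$ holds $P_1$-a.s. Since $E_1e^{-r\tau}=E_1e^{-rH_z}$, the two times agree $P_1$-a.s., and hence a.s. ∎

### 3.4. Proof of the theorem

**The best stopping time.** Any stopping time $\tau$ has $E_1e^{-r\tau}=z^{1+\alpha}$ for some $z\in[0,1]$. By Lemma 3,
$$
G(\tau)\le \phi(z):=bz^\alpha-az^{1+\alpha}=G(H_z).
$$
We have $\phi'(z)=z^{\alpha-1}\big(\alpha b-(1+\alpha)az\big)$, where $a,b\ge0$ are not both zero. So $\phi$ has a unique maximizer on $[0,1]$, namely
$$
z^*=\min\Big\{1,\frac{\alpha b}{(1+\alpha)a}\Big\}=\min\Big\{1,\ \frac{1-p}{p}\cdot\frac{p^*}{1-p^*}\Big\},
$$
read as $1$ when $p=0$. By (6), $H_{z^*}=\tau^*$; both are $0$ when $p\le p^*$. Thus $\tau^*$ maximizes $G$.

Any maximizer $\tau$ must have $z=z^*$. If $b>0$, it must also give equality in Lemma 3, so $\tau=\tau^*$ a.s. If $b=0$, then $z^*=0$, and again $\tau=\infty=\tau^*$ a.s.

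**Optimality and uniqueness.** By Lemma 1, every strategy satisfies $V_K(p)\le m+\phi(z^*)$. The strategy $K^*$ attains this bound, since it has $\tau_s=\tau^*$ for all $s>0$.

Conversely, if $K$ attains the bound, then $\tau_s$ maximizes $G$ for almost every $s$. By Fubini's theorem, almost surely $\tau_s=\tau^*$ for almost every $s$. Then (2) gives $S(t)=(t-\tau^*)^+$ for all $t$, that is, $K=K^*$.

Under $K^*$, the belief exceeds $p^*$ before $\tau^*$ and stays at $\pi_{\tau^*}\le p^*$ from then on. So $K^*$ is the cut-off strategy.

**The value.** If $p\le p^*$, then $z^*=1$ and the value is $m+b-a=\varrho$. If $p>p^*$, the value is $m+(b-az^*)(z^*)^\alpha$, where
$$
z^*=\frac{1-p}{p}\cdot\frac{p^*}{1-p^*},\qquad b-az^*=(1-p)\,\frac{\varrho-\mu_0-p^*(\mu_1-\mu_0)}{1-p^*}.
$$
This is the stated formula. ∎

## 4. Remarks on the formulation

These remarks compare our statement with that of [5]. The proof above does not use them.

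**Remark 1 (the misprint).** In the notation of [5], $\gamma^2=\beta^2\sigma^2$, and this is the coefficient in the generator computed there. The coefficient $(\mu_1-\mu_0)^2/\sigma^2$ printed in its equation (6.1) is correct in the notation of [4], where $\mu_\theta$ is the drift between jumps. In [5], however, $\mu_\theta$ is the total mean. The formula in [11] for a Brownian motion plus a Poisson process agrees with (1).

To see that the correction is needed, let $X$ be a standard Brownian motion under Low, and the same plus an independent unit-rate Poisson process under High. Take $\varrho=1/2$ and $r=2$. The Brownian part carries no information, so the answer must be that of the pure Poisson model [14]. Equation (1) gives that answer, $\alpha=2$ and $p^*=2/5$. The printed equation gives $\alpha=1$ and $p^*=1/3$.

**Remark 2 (the case $\sigma=0\ne\delta$).** Subtract from $X_u$ its jumps, compensated using $\nu_1$. What remains is $\mu_1u$ under $P_1$ and $(\mu_1+\delta)u$ under $P_0$, so the type is revealed at once. The model of [5, §2.4] is meant to exclude instantaneous revelation, and its equation for $\alpha$ is undefined in this case.

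**Remark 3 (the filtration).** In [5], admissibility refers to the uncompleted natural filtration, so our class of strategies contains theirs. Our optimizer also has a version in their class. This is clear when $z^*\in\{0,1\}$.

Otherwise, discard the null set on which part 1 of Lemma 2 fails. The process $\sup_{v\le u}L_v$ is then continuous and adapted, so its hitting time $H'$ of $1/z^*$ is a stopping time of the natural filtration. For $z\in(z^*,1]$ we have $H_z\le H'\le H_{z^*}$. Letting $z\downarrow z^*$ in (7) gives $H'=\tau^*$ a.s. The corresponding control $\mathbf 1\{t\le H'\}$ is predictable.

**Remark 4 (the cut-off rule determines the strategy).** Suppose $K'(t)=\mathbf 1\{\pi_{K(t)}>p^*\}$ for almost every $t$. Then $K$ runs at unit speed until $\tau^*$, and it cannot cross an interval on which $\pi<p^*$. When $\tau^*<\infty$, such intervals a.s. occur arbitrarily soon after $\tau^*$. For $p<p^*$ this follows from right-continuity of $\pi$. For $p^*\le p<1$ it follows from right-continuity and (7), which gives $H_z\downarrow\tau^*$ a.s. as $z\uparrow z^*$. Hence $K=K^*$.

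## References

[1] E. J. Baurdoux, Examples of optimal stopping via measure transformation for processes with one-sided jumps, *Stochastics* 79 (2007), 303–307.

[2] M. Beibel and H. R. Lerche, A new look at optimal stopping problems related to mathematical finance, *Statist. Sinica* 7 (1997), 93–108.

[3] P. Bolton and C. Harris, Strategic experimentation, *Econometrica* 67 (1999), 349–374.

[4] A. Cohen and E. Solan, Bandit problems with Lévy payoff processes, arXiv:0906.0835 (2009).

[5] A. Cohen and E. Solan, Bandit problems with Lévy processes, *Math. Oper. Res.* 38 (2013), 92–107; arXiv:1407.7241.

[6] N. El Karoui and I. Karatzas, Dynamic allocation problems in continuous time, *Ann. Appl. Probab.* 4 (1994), 255–286.

[7] R. Fryer and P. Harms, Two-armed restless bandits with imperfect information: stochastic control and indexability, *Math. Oper. Res.* 43 (2018); arXiv:1506.07291.

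[8] H. U. Gerber and E. S. W. Shiu, Martingale approach to pricing perpetual American options, *ASTIN Bull.* 24 (1994), 195–220.

[9] Y. Guo, Dynamic delegation of experimentation, *Amer. Econ. Rev.* 106 (2016), 1969–2008.

[10] I. Gyöngy and D. Šiška, On randomized stopping, *Bernoulli* 14 (2008), 352–361.

[11] J. Hörner, N. Klein and S. Rady, Overcoming free-riding in bandit games, *Rev. Econ. Stud.* 89 (2022); arXiv:1910.08953.

[12] H. Kaspi and A. Mandelbaum, Lévy bandits: multi-armed bandits driven by Lévy processes, *Ann. Appl. Probab.* 5 (1995), 541–565.

[13] G. Keller and S. Rady, Strategic experimentation with Poisson bandits, *Theoret. Econ.* 5 (2010), 275–311.

[14] G. Keller, S. Rady and M. Cripps, Strategic experimentation with exponential bandits, *Econometrica* 73 (2005), 39–68.

[15] E. Mordecki, Optimal stopping and perpetual options for Lévy processes, *Finance Stoch.* 6 (2002), 473–493.
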